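\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pmcg}{\operatorname{PMCG}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\inte}{\operatorname{int}}

\title[Short proofs in genus one and zero]{Short proofs of the Domat--Plummer theorems on big pure mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the pure mapping class group of a punctured genus one surface has no nonzero homomorphism to $\ZZ$. Each homeomorphism is split into two factors, one supported in small disks around the punctures and one coming from a compact surface. In genus zero, a single winding number formula gives uncountably many homomorphisms to $\ZZ$ that factor through no forgetful map to a surface of finite type.
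\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aramayona, Patel and Vlamis \cite{APV} computed the first integral cohomology of the pure mapping class group of a surface of genus at least two. The two remaining genera were treated by Domat and Plummer \cite{DP}. Their result in genus one is as follows.

\begin{theorem}[\cite{DP}]\label{genus1}
If $S$ has genus one, empty boundary, and a nonempty closed set of punctures, then $H^1(\pmcg(S);\ZZ)=0$.
\end{theorem}

The proof in \cite{DP} follows the first homology of mapping class groups along an exhaustion of $S$, using Korkmaz's bases \cite{Kor} and Gervais's star relations \cite{Ger}. From a nonzero class it extracts an escaping sequence of Dehn twists that violates Dudley's automatic continuity theorem \cite{Dud}. It also needs two structure theorems: $\pmcg(S)$ is Polish, which \cite{APV} deduces from the rigidity of the curve graph, and its compactly supported elements are dense \cite{PV}.

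Of these ingredients we keep only Dudley's argument, which we reproduce. We apply it to homeomorphisms of the closed torus, where completeness is elementary. It shows that a homomorphism $\phi$ to $\ZZ$ kills everything supported in a suitable union $D$ of small disks around the punctures. Up to a factor supported in $D$, any given homeomorphism is the identity on some still smaller disks. The twists about those disks are also supported in $D$, so $\phi$ cannot tell the disks from marked points. This leaves the classical case of finitely many punctures.

In genus zero, forgetting all but finitely many punctures produces nonzero classes. The second result of Domat and Plummer is that there are many others.

\begin{theorem}[\cite{DP}]\label{genus0}
If $S$ has genus zero and infinite type, then uncountably many classes in $H^1(\pmcg(S);\ZZ)$ are not pulled back by any forgetful map to a surface of finite type.
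\end{theorem}

In \cite{DP} these classes are defined on generators of pure braid groups, passed to a direct limit, extended to infinite products of twists on the flute surface, and pulled back to $S$. We keep the idea behind that construction, which is to add up the linking of a convergent sequence of punctures with two fixed punctures. But we write the sum directly for every homeomorphism, in formula \eqref{formula}, so nothing has to be extended.

Several other ideas below have earlier sources. Dudley's theorem was brought to this subject in \cite{APV}, and Mann \cite{Mann} studies automatic continuity for big mapping class groups through homeomorphisms of the compactified surface. Lemma \ref{split} is a finite genus substitute for the density theorem of \cite{PV}; related factorizations appear in \cite{CC,BDR}. The winding number in Section \ref{sec:zero} is the classical invariant of four fixed points on a sphere, described for instance by Franks \cite{Fr}.

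Apart from basic surface topology, we quote only three textbook facts about surfaces of finite type, stated in Section \ref{sec:finite}. Surfaces are connected, orientable and second countable, and $H^1(G;\ZZ)$ means $\operatorname{Hom}(G,\ZZ)$.

\section{Background}

\subsection{Big pure mapping class groups}

The \textbf{mapping class group} $\mcg(S)$ consists of the isotopy classes of orientation preserving homeomorphisms of $S$, where maps and isotopies fix $\partial S$ pointwise. The classes that fix every end form the \textbf{pure mapping class group} $\pmcg(S)$.

Suppose that $S$ has finite genus and no boundary. Such a surface is determined by its genus and its space of ends, and the latter embeds in the Cantor set \cite{Ric}. So we may write $S=\Sigma\setminus E$, where $\Sigma$ is closed and $E$ is a compact totally disconnected subset of any arc we choose in $\Sigma$. We call all points of $E$ \textbf{punctures}. Since $\Sigma$ is the end compactification of $S$, homeomorphisms and isotopies of $S$ extend to $\Sigma$. Thus $\pmcg(S)$ is the quotient of
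\[
H=\{g\in\operatorname{Homeo}^+(\Sigma) : g(e)=e \text{ for all } e\in E\}
\]
by isotopy relative to $E$. We regard homomorphisms on $\pmcg(S)$ as homomorphisms on $H$.

\subsection{Automatic continuity}

Fix a metric $d$ on $\Sigma$. Uniform convergence makes $H$ a topological group, with the complete metric
\[
\rho(g,h)=\max_{z\in\Sigma} d(gz,hz)+\max_{z\in\Sigma} d(g^{-1}z,h^{-1}z).
\]

\begin{lemma}[Dudley \cite{Dud}]\label{small}
For every homomorphism $\phi\colon H\to\ZZ$ there is an $\varepsilon>0$ such that $\phi(u)=0$ whenever $u$ moves each point by less than $\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise $\phi$ is nonzero on elements arbitrarily close to the identity. We choose $u_1,u_2,\ldots\in H$ in turn, with $a_m=\phi(u_m)\neq0$, and set
\[
w_{m,m}=u_m,\qquad w_{n,m}=u_n\,(w_{n+1,m})^{3a_n}\quad(n<m).
\]
Once $u_1,\dots,u_{m-1}$ are fixed, each $w_{n,m}$ with $n<m$ is a continuous function of $u_m$ whose value at the identity is $w_{n,m-1}$. We may therefore pick $u_m$ so that $\rho(w_{n,m},w_{n,m-1})<2^{-m}$ for all $n<m$. Then the limits $x_n=\lim_m w_{n,m}$ exist and satisfy $x_n=u_nx_{n+1}^{3a_n}$. Hence
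\[
|\phi(x_n)|=|a_n|\,|1+3\phi(x_{n+1})|>|\phi(x_{n+1})|
\]
for all $n$. But nonnegative integers cannot decrease forever.
\end{proof}

\section{Genus one}

\subsection{Surfaces of finite type}\label{sec:finite}

Write $S_{1,n}$ for the torus with $n\geq1$ punctures and $T_a$ for the Dehn twist about a curve $a$. We use the following facts from \cite{FM}.
\begin{itemize}
\item[(a)] (Section 2.2.) $\pmcg(S_{1,1})\cong SL(2,\ZZ)$.
\item[(b)] (The Birman exact sequence, Section 4.2.) For $n\geq2$, forgetting a puncture $x$ gives an exact sequence
\[
\pi_1(S_{1,n-1},x)\to\pmcg(S_{1,n})\to\pmcg(S_{1,n-1})\to1.
\]
A simple loop is sent to $T_aT_b^{-1}$, where $a$ and $b$ bound an annular neighborhood of the loop.
\item[(c)] (Capping, Proposition 3.19.) Let $K$ be a compact genus one surface with $n\geq1$ boundary circles. Gluing a once-punctured disk to each circle gives a surjection $\mcg(K)\to\pmcg(S_{1,n})$ whose kernel is generated by the boundary twists.
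\end{itemize}

The finite type case of Theorem \ref{genus1} is classical. We recall a proof.

\begin{lemma}\label{finite}
For $n\geq1$, every homomorphism $\psi\colon\pmcg(S_{1,n})\to\ZZ$ is zero.
\end{lemma}

\begin{proof}
The case $n=1$ holds because $SL(2,\ZZ)$ is generated by elements of orders $4$ and $6$.

For $n\geq2$, nonseparating simple loops generate $\pi_1(S_{1,n-1},x)$. To see this, cut along one such loop $\alpha$, and divide the resulting annulus into once-punctured disks by $n-1$ arcs joining the two copies of $x$. These arcs close up to simple loops crossing $\alpha$ once, and the surface deformation retracts to their union with $\alpha$.

For a nonseparating loop, the curves $a$ and $b$ in (b) each cut $S_{1,n}$ into an annulus with $n$ punctures. A pure mapping class therefore takes $a$ to $b$, so $T_a$ and $T_b$ are conjugate and $\psi(T_aT_b^{-1})=0$. Thus $\psi$ descends to $\pmcg(S_{1,n-1})$, and is zero by induction.
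\end{proof}

\subsection{Splitting a homeomorphism}

Let $\Sigma$ be a flat torus, and place $E$ in a short straight segment. A \textbf{disk cover} is a finite union of disjoint closed disks, each meeting $E$, whose interior contains $E$. We can cover $E$ by finitely many short open intervals with disjoint closures, and take the round disks with these intervals as diameters. So there are disk covers with arbitrarily small disks, and hence there is one inside every neighborhood of $E$.

\begin{lemma}\label{split}
Let $D$ be a disk cover and let $g\in H$. Then $g=uh$ with $u,h\in H$, where $u$ is the identity outside $D$ and $h$ is the identity on some disk cover $B\subset\inte D$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_k$ be the disks of $D$. Because $g$ fixes $E$ pointwise, the open set $\bigcup_i\bigl(\inte D_i\cap g^{-1}(\inte D_i)\bigr)$ contains $E$. Take a disk cover $B$ inside this set and put $B_i=B\cap D_i$. Both $B_i$ and $g(B_i)$ lie in $\inte D_i$.

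By the Schoenflies theorem, $D_i\setminus\inte B_i$ and $D_i\setminus\inte g(B_i)$ are spheres with the same number of holes. The identity on $\partial D_i$ and the map $g$ on $\partial B_i$ give an orientation preserving homeomorphism between their boundaries. By the classification of compact surfaces, it extends to a homeomorphism between them. Define $u$ to be this extension on each $D_i\setminus\inte B_i$, to be $g$ on $B$, and to be the identity outside $D$. Then $u\in H$ since $E\subset B$, and $h=u^{-1}g$ is the identity on $B$.
\end{proof}

\subsection{Proof of Theorem \ref{genus1}}

\begin{proof}
Let $\phi\colon\pmcg(S)\to\ZZ$ be a homomorphism. Take $\varepsilon$ from Lemma \ref{small}, and a disk cover $D$ whose disks have diameter less than $\varepsilon$. An element of $H$ supported in $D$ preserves each of these disks, so $\phi$ kills it.

Given $g\in H$, take $u$, $h$ and $B$ from Lemma \ref{split}, and let $K=\Sigma\setminus\inte B$. Extension by the identity, followed by $\phi$, is a homomorphism $\psi\colon\mcg(K)\to\ZZ$. The boundary twists of $K$ have representatives supported in $D$, so $\psi$ kills them. By (c), $\psi$ factors through some $\pmcg(S_{1,n})$, and so $\psi=0$ by Lemma \ref{finite}. Therefore
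\[
\phi(g)=\phi(u)+\psi(h|_K)=0.\qedhere
\]
\end{proof}

\section{Genus zero}\label{sec:zero}

Assume first that $S$ has no boundary. Then $S=\widehat{\CC}\setminus E$, where $E$ is an infinite, compact, totally disconnected subset of a round circle. The \textbf{forgetful maps} to surfaces of finite type are the natural maps $\pmcg(S)\to\pmcg(\widehat{\CC}\setminus F)$ for finite $F\subset E$.

Let $p$ be an accumulation point of $E$. Among the infinitely many arcs of the circle complementary to $E$, choose one that does not end at $p$. Apply the M\"obius map sending its endpoints to $0$ and $\infty$ and sending $p$ to $1$. Now
\[
\{0,1,\infty\}\subset E\subset[0,\infty],
\]
and there are distinct points $e_1,e_2,\ldots\in E\setminus\{0,1,\infty\}$ converging to $1$.

Each $g\in H$ preserves orientation and fixes $0$ and $\infty$, so it preserves the winding numbers of loops in $\CC^*=\CC\setminus\{0\}$. Hence $g(z)/z$ has a continuous logarithm on $\CC^*$. As $g(1)=1$, there is a unique continuous function $L_g\colon\CC^*\to\CC$ with
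\[
g(z)=z\exp(2\pi iL_g(z)),\qquad L_g(1)=0.
\]
Uniqueness gives $L_{gh}(z)=L_g(h(z))+L_h(z)$. Since $H$ fixes $e_n$, the number $L_g(e_n)$ is an integer and is additive in $g$. By homotopy lifting it varies continuously during an isotopy relative to $E$, so it depends only on the mapping class of $g$.

For fixed $g$, the integers $L_g(e_n)$ converge to $L_g(1)=0$, so all but finitely many of them vanish. Thus \emph{every} sequence $c=(c_n)\in\ZZ^{\NN}$ defines a homomorphism
\begin{equation}\label{formula}
\phi_c\colon\pmcg(S)\to\ZZ,\qquad \phi_c(g)=\sum_{n\geq1}c_nL_g(e_n).
\end{equation}

\begin{proposition}\label{classes}
The homomorphisms $\phi_c$ are pairwise distinct. If $c$ has infinitely many nonzero terms, then $\phi_c$ factors through no forgetful map to a surface of finite type.
\end{proposition}

\begin{proof}
Let $F\subset E$ be finite and suppose that $e_n\notin F$. Choose an interval $[r,s]\subset(0,\infty)$ around $e_n$, with $r,s\notin E$, that misses $F$, the point $1$, and every $e_m$ with $m\neq n$. Let $\beta$ be a continuous real function that is $0$ outside $[r,s]$ and $1$ near $E\cap[r,s]$. The maps
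\[
g_t(z)=z\exp\bigl(2\pi i\,t\,\beta(|z|)\bigr),\qquad 0\leq t\leq1,
\]
form an isotopy of $\widehat{\CC}$ that starts at the identity and is supported in the annulus $r\leq|z|\leq s$. This annulus misses $F$. Moreover $g_1$ is the identity near $E$. So $g_1$ represents an element of $\pmcg(S)$ that becomes trivial in $\pmcg(\widehat{\CC}\setminus F)$.

On the other hand $L_{g_1}(z)=\beta(|z|)$, so $\phi_c(g_1)=c_n$ for every $c$. Taking $F=\emptyset$ shows that $\phi_c$ determines $c$. For general $F$, if $\phi_c$ factors through $\pmcg(\widehat{\CC}\setminus F)$, then $c_n=0$ whenever $e_n\notin F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus0}]
Uncountably many integer sequences have infinitely many nonzero terms, so Proposition \ref{classes} settles the case without boundary.

If $S$ has boundary, apply the construction to its interior $\widehat{\CC}\setminus E$. A representative $f$ of a class in $\pmcg(S)$ fixes each point of $E$. Indeed, if it moved one, a small curve around that point would cut off a piece of $S$ disjoint from its image under $f$. But such a piece contains a boundary point or an end of $S$, and $f$ fixes these. So the $\phi_c$ pull back to $\pmcg(S)$. The maps $g_1$ above are compactly supported in the interior, so they define elements of $\pmcg(S)$. A forgetful map to a surface of finite type fills in all but a finite subset $F$ of $E$, and the proof of Proposition \ref{classes} applies unchanged.
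\end{proof}

\end{document}
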